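\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bp}{B_n^{+*}}
\newcommand{\dsup}{\sup\nolimits_{\Sigma^*}}
\newcommand{\dinf}{\inf\nolimits_{\Sigma^*}}

\title[Dual Garside length from a Cauchy--Schwarz inequality]{An elementary proof of the dual Garside length formula for the Lawrence--Krammer--Bigelow representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito and Wiest proved Krammer's conjecture that the extreme powers of $q$ in the Lawrence--Krammer--Bigelow matrix of a braid are twice its dual Garside infimum and supremum. We give a short proof which works directly with the matrices and uses no topology. The point is that, at $q=0$, the band generators preserve an inequality of Cauchy--Schwarz type, up to a constant.
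\end{abstract}

\maketitle

\section{Introduction}

The braid group $B_n$ is linear because a representation due to Lawrence \cite{l} is faithful, as was shown by Bigelow \cite{b2} and by Krammer \cite{k2}. This Lawrence--Krammer--Bigelow (LKB) representation has two variables $q$ and $t$. Krammer proved that the powers of $t$ measure the classical Garside length \cite{k2}. He conjectured that the powers of $q$ measure the dual Garside length, having established this for $n=4$ \cite{k1}.

The conjecture was proved by Ito and Wiest \cite{iw}. They first read the dual Garside length from a labeling of curve diagrams, then match the labels with exponents in the noodle-fork pairing, and finally exclude cancellation by Bigelow's Key Lemma. Ito extended this method to all of Lawrence's representations \cite{i}, and Licata and Queffelec obtained a length formula for a categorical action \cite{lq}. We know of no earlier proof for the LKB matrices which avoids the topological argument.

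Here we replace all three steps by one inequality between real numbers (Proposition~\ref{prop:key}). It shows that a column of the matrix of a dual-positive braid vanishes at $q=0$ exactly when the corresponding band generator is a right divisor of the braid (Theorem~\ref{thm:div}), and the length formula follows. We quote only the existence of the representation and the basic properties of the dual braid monoid. In particular we do not assume faithfulness, which is a consequence.

The plan of the proof is Krammer's \cite{k1,k2}: set one variable to zero, find an invariant family of inequalities, and follow the coordinates that vanish. For $n=4$ he used a generalization of the cone of positive semidefinite forms, and he remarked in \cite{k2} that he did not know whether that method works for larger $n$. We think of coordinates as squared edge lengths, as Chisholm and McCammond \cite{cm} do at $t=-1$. What is new is the inequality, which involves only four points at a time and is allowed to lose a constant at each step. It was suggested by the way diagonal terms dominate in the proof of Bigelow's Key Lemma.

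We now fix the notation. The representation $\mL$ acts on the free $\Z[q^{\pm1},t^{\pm1}]$-module with basis $\{F_{j,k}\}_{1\le j<k\le n}$. Writing $\beta v$ for $\mL(\beta)v$, it is given by \cite[Theorem~4.1]{b2}, with the sign corrected as in \cite{b3}:
\begin{equation}\label{eq:LKB}
\sigma_iF_{j,k}=
\begin{cases}
F_{j,k} & i\notin\{j-1,j,k-1,k\},\\
qF_{i,k}+(q^2-q)F_{i,j}+(1-q)F_{j,k} & i=j-1,\\
F_{j+1,k} & i=j\ne k-1,\\
qF_{j,i}+(1-q)F_{j,k}+(q-q^2)tF_{i,k} & i=k-1\ne j,\\
F_{j,k+1} & i=k,\\
-q^2tF_{j,k} & i=j=k-1.
\end{cases}
\end{equation}
For a nonzero matrix $A$, let $M_q(A)$ and $m_q(A)$ be the largest and smallest exponents of $q$ among its entries. The dual supremum $\dsup$, infimum $\dinf$ and length $l_{\Sigma^*}$ are recalled in Section~\ref{sec:garside}.

\begin{thm}[Ito--Wiest]\label{thm:main}
Every $\beta\in B_n$ satisfies
\begin{enumerate}
\item $2\dsup(\beta)=M_q(\mL(\beta))$,
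\item $2\dinf(\beta)=m_q(\mL(\beta))$,
\item $2l_{\Sigma^*}(\beta)=\max\{0,M_q(\mL(\beta))\}-\min\{0,m_q(\mL(\beta))\}$.
\end{enumerate}
\end{thm}

\section{Preliminaries}

A \emph{chord} is a pair of integers $(p,r)$ with $p\le r\le p+n$, pictured in an $n$-gon whose vertices are the residues modulo $n$. It is \emph{degenerate} if $r=p$ or $r=p+n$. Its \emph{reverse} is $(r,p+n)$. Under the relation generated by reversal, each nondegenerate chord is equivalent to exactly one $(j,k)$ with $1\le j<k\le n$.

\subsection{The dual Garside length}\label{sec:garside}

Following Birman, Ko and Lee \cite{bkl}, for $1\le j<k\le n$ put
\[
a_{j,k}=(\sigma_{k-1}\cdots\sigma_{j+1})\,\sigma_j\,(\sigma_{k-1}\cdots\sigma_{j+1})^{-1},
\qquad \delta=\sigma_{n-1}\cdots\sigma_1 .
\]
The \emph{band generators} $a_{j,k}$ form the set $\Sigma^*$, and generate the monoid $\Bp$ of \emph{dual-positive} braids. We extend the notation to all chords by $a_{r,p+n}=a_{p,r}$, with $a_{p,r}=1$ for degenerate chords. A \emph{right divisor} of $\beta\in\Bp$ is an element $\gamma\in\Bp$ with $\beta\gamma^{-1}\in\Bp$. Define
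\[
\dinf(\beta)=\max\{m\mid\delta^{-m}\beta\in\Bp\},\qquad
\dsup(\beta)=\min\{m\mid\beta^{-1}\delta^{m}\in\Bp\},
\]
and let $l_{\Sigma^*}$ be the word length with respect to the divisors of $\delta$ and their inverses. We use the following standard facts; see \cite[Sections 2 and 3]{bkl} and \cite{bdm}.

\begin{itemize}
\item[(G1)] If $p<r<u<p+n$, then $a_{r,u}a_{p,r}=a_{p,u}a_{r,u}=a_{p,r}a_{p,u}$.
\item[(G2)] If $p<r<u<w<p+n$, then $a_{p,r}$ and $a_{u,w}$ commute. If both are right divisors of $\beta\in\Bp$, then so is their product.
\item[(G3)] If all band generators are right divisors of $\beta\in\Bp$, then so is $\delta$.
\item[(G4)] $\delta a_{p,r}\delta^{-1}=a_{p-1,r-1}$. In particular $\delta$ normalizes $\Bp$.
\item[(G5)] $l_{\Sigma^*}(\beta)=\max\{0,\dsup(\beta)\}-\min\{0,\dinf(\beta)\}$.
\end{itemize}

\begin{rem}
In the arXiv version of \cite{iw}, the words for $a_{j,k}$ and $\delta$ are written in the opposite order, and \eqref{eq:LKB} should then be read as giving the rows of the matrices. Reversing all words and transposing all matrices turns one form of Theorem~\ref{thm:main} into the other. The order does matter: for us $\sigma_1\sigma_2F_{1,2}=F_{2,3}$, so $\sigma_1\sigma_2$ could not serve as $\delta$ in $B_3$.
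\end{rem}

\subsection{The LKB matrices of the band generators}

The formulas in this subsection are routine, and we derive them for completeness. Put $\tau=-t$, and extend the notation $F_{p,r}$ to all chords by
\[
F_{r,p+n}=\tau^{-1}F_{p,r},\qquad F_{p,r}=0\ \text{ for degenerate chords.}
\]

\begin{lem}\label{lem:delta}
For every chord, $\delta F_{p,r}=q^2F_{p-1,r-1}$.
\end{lem}

\begin{proof}
We may assume $1\le p<r\le n$. Applying $\sigma_1,\dots,\sigma_{n-1}$ in turn takes $F_{1,r}$ to $F_{r-1,r}$, then to $\tau q^2F_{r-1,r}$, and then to $\tau q^2F_{r-1,n}=q^2F_{0,r-1}$. Next, \eqref{eq:LKB} gives $\sigma_2\sigma_1F_{2,3}=q^2F_{1,2}$, so $\delta F_{2,3}=q^2F_{1,2}$. For $p\ge2$ the claim follows, because $F_{p,r}=(\sigma_{p-1}\cdots\sigma_2)(\sigma_{r-1}\cdots\sigma_3)F_{2,3}$ and $\delta\sigma_j=\sigma_{j-1}\delta$ for $j\ge2$.
\end{proof}

\begin{lem}\label{lem:band}
Let $a=a_{i,k}$ with $i<k<i+n$. For $k<r<i+n$ we have
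\begin{align*}
aF_{i,k}&=\tau q^2F_{i,k},\qquad aF_{i,r}=F_{k,r},\qquad aF_{r,w}=F_{r,w}\quad(r<w<i+n),\\
aF_{k,r}&=qF_{i,r}+(1-q)F_{k,r}+(q^2-q)F_{i,k},\\
aF_{p,r}&=F_{p,r}+(1-q)(F_{p,i+n}-F_{p,k}+F_{k,r}-F_{i,r})+(1-q)^2F_{i,k}\quad(i<p<k).
\end{align*}
\end{lem}

\begin{proof}
By (G4) and Lemma~\ref{lem:delta} we may shift all indices, so for the first four formulas we take $i=1$. Then $a=g\sigma_1g^{-1}$ with $g=\sigma_{k-1}\cdots\sigma_2$. This braid $g$ sends $F_{1,2}$ to $F_{1,k}$ and $F_{2,r}$ to $F_{k,r}$, and it fixes $F_{1,r}$ and $F_{r,w}$. So the four formulas follow from those for $\sigma_1$.

Now let $i<p<k$. The second formula, for the reverse of $(i,k)$, gives $aF_{p,k}=F_{p,i+n}$. Since $a\,a_{p,k}=a_{p,k}a_{i,p}$ by (G1), and $a_{i,p}$ fixes $F_{k,r}$, the braid $a$ fixes
\[
a_{p,k}F_{k,r}=qF_{p,r}+(1-q)F_{k,r}+(q^2-q)F_{p,k}.
\]
Substituting the values of $aF_{k,r}$ and $aF_{p,k}$ and solving for $aF_{p,r}$ gives the last formula.
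\end{proof}

Applied to $(i,k)$ and to its reverse, Lemma~\ref{lem:band} covers every basis vector. Hence $\mL(\beta)$ is polynomial in $q$ for $\beta\in\Bp$, and $\mL_0(\beta)=\mL(\beta)|_{q=0}$ defines a representation of the monoid $\Bp$.

Given $a=a_{i,k}$, color the integers in $[i,k)+n\Z$ black and the others white. A chord is \emph{mixed} if its ends have different colors. Reversing $(i,k)$ only exchanges the colors, so for any given $p$ we may choose $(i,k)$ with $i\le p<k$. Then $(p,r)$ is mixed exactly when $k\le r<i+n$. At $q=0$, Lemma~\ref{lem:band} reads
\begin{equation}\label{eq:zero}
\mL_0(a)F_{p,r}=
\begin{cases}
F_{p,r} & \text{if $(p,r)$ is not mixed,}\\
F_{p,r}+(F_{p,i+n}-F_{p,k})+(F_{k,r}-F_{i,r})+F_{i,k} & \text{if } i\le p<k\le r<i+n.
\end{cases}
\end{equation}
The second line includes the boundary cases: it gives $F_{k,r}$ when $p=i$, and $F_{p,i+n}$ when $r=k$. In particular $\mL_0(a)F_{i,k}=0$.

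\section{Admissible weights and right divisors}

In this section we prove that $\mL_0$ detects right divisors.

\subsection{Admissible weights}

Fix a real number $0<\eps<1$ and specialize $\tau=\eps^2$. A \emph{weight} is a linear form $d$ on $\R^{n(n-1)/2}$. Equivalently, it is a family of real numbers $d_{p,r}=d(F_{p,r})$ which vanishes on degenerate chords and satisfies $d_{r,p+n}=\eps^{-2}d_{p,r}$. For $p\le r\le u\le w\le p+n$ put
\[
X(p,r,u,w)=d_{p,w}+d_{r,u}-d_{p,u}-d_{r,w}.
\]
This is additive in the first chord: $X(j,r,u,w)=X(j,p,u,w)+X(p,r,u,w)$. By \eqref{eq:zero}, the weight $d'=d\circ\mL_0(a_{i,k})$ agrees with $d$ on unmixed chords, while
\begin{equation}\label{eq:mixed}
d'_{p,r}=d_{p,i+n}+d_{k,r}-X(i,p,k,r)\qquad(i\le p<k\le r<i+n).
\end{equation}

\begin{exam}
For $a_{1,3}\in B_4$ we get $d'_{2,4}=\eps^{-2}d_{1,2}+d_{3,4}-X(1,2,3,4)$. If the $d_{j,k}$ are the squared distances between four points of a Euclidean space, then $X(1,2,3,4)$ is twice the inner product of the edge vectors $v_{12}$ and $v_{34}$. At $\eps=1$ we would have $d'_{2,4}=|v_{12}-v_{34}|^2$, which can vanish by cancellation. For $\eps<1$ it vanishes only if both edges do. The next definition keeps just enough of the Cauchy--Schwarz inequality to repeat this argument.
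\end{exam}

\begin{defn}
Let $I=[-\eps^{-1},1]$ and $c>0$. A weight $d$ is \emph{$c$-admissible} if all $d_{p,r}\ge0$ and the lengths $\ell_{p,r}=\sqrt{d_{p,r}}$ satisfy
\begin{equation}\label{eq:CS}
X(p,r,u,w)\in c\,\ell_{p,r}\,\ell_{u,w}\,I\qquad\text{for all } p\le r\le u\le w\le p+n.
\end{equation}
\end{defn}

Note that $\ell_{r,p+n}=\eps^{-1}\ell_{p,r}$ and $-I\subset\eps^{-1}I$, and that $xI+yI\subset zI$ whenever $x,y\ge0$ and $x+y\le z$. The two chords play symmetric roles in \eqref{eq:CS}, since replacing $(p,r,u,w)$ by $(u,w,p+n,r+n)$ multiplies both sides by $\eps^{-2}$.

\begin{lem}\label{lem:start}
There is a $2$-admissible weight which is positive on all nondegenerate chords.
\end{lem}

\begin{proof}
Let $z=\eps^{-2/n}>1$, and put $d_{p,r}=z^{p+r}$ on nondegenerate chords. If $p=r$ or $u=w$, then $X=X(p,r,u,w)$ is zero. Otherwise the chords $(p,r)$, $(u,w)$, $(p,u)$ and $(r,w)$ are nondegenerate. Then $X\le(z^p-z^r)(z^w-z^u)\le0$, and
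\[
-X\le2z^{r+w}=2z^{(r-p+w-u)/2}\,\ell_{p,r}\ell_{u,w}\le2\eps^{-1}\ell_{p,r}\ell_{u,w}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:key}
Let $d$ be $c$-admissible, with $c\eps\le1$. Then $d'=d\circ\mL_0(a_{i,k})$ is $4c$-admissible, and its lengths satisfy
\begin{equation}\label{eq:lower}
\ell_{p,i+n}+\ell_{k,r}\le2\ell'_{p,r}\qquad(i\le p<k\le r<i+n).
\end{equation}
\end{prop}

\begin{proof}
Put $x=\ell_{p,i+n}=\eps^{-1}\ell_{i,p}$ and $y=\ell_{k,r}$. Then $X(i,p,k,r)\le c\eps xy\le xy$, so \eqref{eq:mixed} gives
\[
d'_{p,r}\ge x^2+y^2-xy\ge\tfrac14(x+y)^2 .
\]
This proves \eqref{eq:lower}, and shows that $d'$ is nonnegative. It remains to estimate $X'=X'(p,r,u,w)$, the quantity $X$ formed with $d'$.

Suppose first that neither $(p,r)$ nor $(u,w)$ is mixed, so that both keep their lengths. We claim that $X'=X(p,r,u,w)$. This is clear if all four integers have the same color. Otherwise we may assume $i\le p\le r<k\le u\le w<i+n$. By \eqref{eq:zero}, the difference $d'-d$ on $\{p,r\}\times\{u,w\}$ is then a function of the first index plus a function of the second, and such terms cancel in $X$.

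By symmetry we may now suppose that $(u,w)$ is mixed, say $i\le u<k\le w<i+n$. Put $s=\ell_{u,i+n}+\ell_{k,w}$, so that $s\le2\ell'_{u,w}$. Both $p$ and $r$ lie in $[w-n,u]$. For $j$ in this interval, \eqref{eq:mixed} applied to $(i,k)$ and to $(k-n,i)$ gives
\begin{align*}
j\ge i:&\qquad d'_{j,u}=d_{j,u},\qquad d'_{j,w}=d_{j,i+n}+d_{k,w}-X(i,j,k,w);\\
j<i:&\qquad d'_{j,w}=d_{j,w},\qquad d'_{j,u}=d_{j,k}+d_{i,u}-X(k-n,j,i,u).
\end{align*}
We substitute these into $X'=d'_{p,w}+d'_{r,u}-d'_{p,u}-d'_{r,w}$.

\smallskip
\emph{Case $i\le p$.} Here $\ell'_{p,r}=\ell_{p,r}$, and
\[
X'=X(p,r,u,i+n)+X(p,r,k,w)\in c\,\ell_{p,r}\,s\,I .
\]

\emph{Case $r<i$.} Again $\ell'_{p,r}=\ell_{p,r}$. Since $-\ell_{i,u}I\subset\eps^{-1}\ell_{i,u}I=\ell_{u,i+n}I$, we have
\[
X'=X(p,r,k,w)-X(p,r,i,u)\in c\,\ell_{p,r}\,s\,I .
\]

\emph{Case $p<i\le r$.} Now $\ell_{p,k}+\ell_{i,r}\le2\ell'_{p,r}$, by \eqref{eq:lower} for $(k-n,i)$. Since $\ell_{k-n,p}\ell_{i,u}=\eps^2\ell_{p,k}\ell_{u,i+n}$, we have
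\begin{align*}
X'&=X(p,k,k,w)+X(k-n,p,i,u)+X(i,r,k,w)+X(i,r,u,i+n)\\
&\in c\,(\ell_{p,k}+\ell_{i,r})\,s\,I .
\end{align*}
In each case $X'\in4c\,\ell'_{p,r}\ell'_{u,w}I$.
\end{proof}

\subsection{Right divisors}

We return to treating $t$ as a variable.

\begin{thm}\label{thm:div}
Let $\beta\in\Bp$ and let $(p,r)$ be a chord. Then $\mL_0(\beta)F_{p,r}=0$ if and only if $a_{p,r}$ is a right divisor of $\beta$.
\end{thm}

\begin{proof}
The ``if'' part holds because $\mL_0(a_{p,r})F_{p,r}=0$. For the converse, write $\beta$ as a product of $m$ band generators, and let $\beta_j$ be the product of the first $j$ of them. Take $\eps=\frac12\,4^{-m}$, let $d^0$ be the weight of Lemma~\ref{lem:start}, and put $d^j=d^0\circ\mL_0(\beta_j)$. By Proposition~\ref{prop:key}, $d^j$ is $(2\cdot4^j)$-admissible for all $j\le m$. It suffices to prove, by induction on $j$, that for every chord
\[
d^j_{p,r}=0\quad\Longrightarrow\quad a_{p,r}\text{ is a right divisor of }\beta_j .
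\]
This is trivial for degenerate chords, and hence for $j=0$. Let $\beta_{j+1}=\beta_ja_{i,k}$, and let $(p,r)$ be nondegenerate with $d^{j+1}_{p,r}=0$.

If $(p,r)$ is not mixed, we may assume $i\le p<r<k$. Then $d^j_{p,r}=0$, so $a_{p,r}a_{i,k}$ is a right divisor of $\beta_{j+1}$. This product equals $a_{i,k}a_{p,r}$ if $p>i$, and $a_{r,k}a_{p,r}$ if $p=i$.

If $(p,r)$ is mixed, we may assume $i\le p<k\le r<i+n$. Then \eqref{eq:lower} forces $d^j_{i,p}=d^j_{k,r}=0$. By induction and (G2), the product $a_{k,r}a_{i,p}a_{i,k}$ is a right divisor of $\beta_{j+1}$. When $p>i$ and $r>k$, three uses of (G1) give
\[
a_{k,r}a_{i,p}a_{i,k}=a_{k,r}a_{p,k}a_{i,p}=a_{p,k}a_{p,r}a_{i,p}=a_{p,k}a_{i,r}a_{p,r}.
\]
The product equals $a_{i,k}a_{p,r}$ if exactly one of $p=i$ and $r=k$ holds, and $a_{p,r}$ if both hold.

In all cases $a_{p,r}$ is a right divisor of $\beta_{j+1}$.
\end{proof}

\section{The dual Garside length formula}

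Theorem~\ref{thm:div} will give the infimum. To pass to the supremum we use a mirror symmetry, as Krammer does for the variable $t$ in \cite{k2}. Let $\beta\mapsto\bar\beta$ be the involutive automorphism of $B_n$ given by $\sigma_i\mapsto\sigma_{n-i}^{-1}$, and write $j^*=n+1-j$.

\begin{lem}\label{lem:mirror}
For $\beta\in B_n$ we have $\dinf(\bar\beta)=-\dsup(\beta)$ and $m_q(\mL(\bar\beta))=-M_q(\mL(\beta))$.
\end{lem}

\begin{proof}
Put $\delta_{j,k}=\sigma_{k-1}\cdots\sigma_j$. Then $\overline{\delta_{j,k}}=\delta_{k^*,j^*}^{-1}$ and $a_{j,k}=\delta_{j,k}\delta_{j+1,k}^{-1}=\delta_{j,k-1}^{-1}\delta_{j,k}$. Hence $\bar\delta=\delta^{-1}$ and $\overline{a_{j,k}}=a_{k^*,j^*}^{-1}$. So $\beta^{-1}\delta^m\in\Bp$ if and only if $\delta^m\bar\beta\in\Bp$, which is the first equality.

Inverting \eqref{eq:LKB} gives
\[
\sigma_i^{-1}F_{j,k}=
\begin{cases}
F_{j,k} & i\notin\{j-1,j,k-1,k\},\\
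q^{-1}F_{j,k+1}+(q^{-2}-q^{-1})F_{k,k+1}+(1-q^{-1})F_{j,k} & i=k,\\
F_{j,k-1} & i=k-1\ne j,\\
q^{-1}F_{j+1,k}+(1-q^{-1})F_{j,k}+(q^{-1}-q^{-2})t^{-1}F_{j,j+1} & i=j\ne k-1,\\
F_{j-1,k} & i=j-1,\\
-q^{-2}t^{-1}F_{j,k} & i=j=k-1.
\end{cases}
\]
Line by line, this is \eqref{eq:LKB} after the substitutions $\sigma_i\mapsto\sigma_{n-i}^{-1}$, $F_{j,k}\mapsto F_{k^*,j^*}$ and $(q,t)\mapsto(q^{-1},t^{-1})$. Therefore $\mL(\bar\beta)$ is obtained from $\mL(\beta)$ by inverting $q$ and $t$ and permuting the basis, which proves the second equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\beta=\delta^m\gamma$ with $m=\dinf(\beta)$ and $\gamma\in\Bp$. By (G4) and the maximality of $m$, the braid $\delta$ is not a right divisor of $\gamma$. By (G3), some band generator is not a right divisor of $\gamma$ either. Theorem~\ref{thm:div} gives $\mL_0(\gamma)\ne0$, that is, $m_q(\mL(\gamma))=0$. By Lemma~\ref{lem:delta}, $\mL(\delta^m)$ is $q^{2m}$ times an invertible matrix which does not involve $q$. Hence $m_q(\mL(\beta))=2m$, and this is (2).

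Applying (2) to $\bar\beta$ and using Lemma~\ref{lem:mirror} gives (1). Finally, (3) follows from (1), (2) and (G5).
\end{proof}

\begin{rem}
If $\mL(\beta)$ is the identity, then $l_{\Sigma^*}(\beta)=0$ by (3), so we have also reproved that $\mL$ is faithful. The value $t=-\eps^2$ used to certify non-vanishing depends on the length of the braid. This is harmless for Theorem~\ref{thm:main}, where $t$ is a variable, but we make no claim about specializing $t$ to a prescribed real number, as is done for $n=4$ in \cite{k1}.
\end{rem}

\end{document}
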